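\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}[1][Proof]{\medbreak\noindent\textit{#1}:\enspace}
  {\hfill\textit{Q.E.D.}\medbreak}
\newcommand{\Remark}{\medbreak\noindent\textit{Remark}:\enspace}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbf p}
\newcommand{\e}{\mathbf e}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\Ring}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{The $n$ Body Determinant and its Irreducible Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
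\maketitle

\begin{abstract}
Grinberg and Olver proved that the $n$ body determinant is divisible by the
Cayley--Menger determinant and by an elementary symmetric function of the
inverse masses, and asked for the remaining factor. We show that it is a Hurwitz
determinant in mass-weighted sums of squared volumes, and that it is
irreducible. This leads to proofs, for all $n$ and all masses, of the
conjectures of Miller, Turbiner, and Escobar-Ruiz on the form of this factor and
of the effective potential. We then treat the compound determinants that
generalize the $n$ body determinant, allowing minors of any order $k$ and
borders of any widths $p,q$ with $p+q\le k$. We find their complete
factorization into irreducibles, and identify the mixed factor as the
determinant of an explicit complex.
\end{abstract}

\section{The $n$ Body Determinant.}

When $n$ point masses interact through a potential that depends only on their
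mutual distances, it is natural to use these distances as coordinates. Miller,
Turbiner, and Escobar-Ruiz, \cite{MTE}, did so for the quantum $n$ body problem,
and were led to several conjectures about the resulting radial metric.

Let the masses $m_1,\dots,m_n$ be located at $\p_1,\dots,\p_n\in\R^d$, where
$n\ge3$ and $d\ge n-1$. Put $\alpha_i=1/m_i$, $r_{ij}=\|\p_i-\p_j\|$, and
$\rho_{ij}=r_{ij}^2$. On functions of the $\rho_{ij}$, the operator
$\frac12\sum_i\alpha_i\nabla_i^2$ reduces to the \emph{radial operator}
$\mathcal L$. Its second order coefficients form the \emph{$n$ body matrix}
$B^{(n)}$, which is indexed by the two-element subsets of $[n]=\{1,\dots,n\}$:
\[
b_{\{i,j\},\{i,j\}}=2(\alpha_i+\alpha_j)\rho_{ij},\qquad
b_{\{i,j\},\{i,k\}}=\alpha_i(\rho_{ij}+\rho_{ik}-\rho_{jk}),\qquad
b_{\{i,j\},\{k,l\}}=0,
\]
for distinct $i,j,k,l$. For a square matrix $S$, write
\[
C_S=\begin{pmatrix}S&\mathbf 1\\ \mathbf 1^T&0\end{pmatrix},
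\]
where $\mathbf 1$ is a column of ones. Set $R=(\rho_{ij})$ and
$A=\diag(\alpha_1,\dots,\alpha_n)$, so that $\delta^{(n)}=\det C_R$ is the
Cayley--Menger determinant. Grinberg and Olver, \cite{GO}, showed that $B^{(n)}$
is positive definite when the points are affinely independent, and that
\begin{equation}\label{GOfactor}
\Delta^{(n)}=\det B^{(n)}=e_{n-1}(\alpha)\,\delta^{(n)}\,\sigma^{(n)},
\end{equation}
where $e_{n-1}$ is the elementary symmetric polynomial and $\sigma^{(n)}$ is a
polynomial in $\alpha$ and $\rho$. Their argument gives no formula for
$\sigma^{(n)}$. Formulas have been computed for $n\le4$, and for $n=5,6$ with
equal masses, \cite{MTE,ET}. They involve only the following quantities.

\begin{Definition}\rm
For $\emptyset\ne I\subset[n]$, let $\vol(I)$ be the $(|I|-1)$-dimensional volume
of the simplex with vertices $\p_i$, $i\in I$, a point having volume $1$. The
\emph{volume variables} are
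\[
c_j=2^j\,(j!)^2\sum_{|I|=j+1}\vol(I)^2\prod_{i\notin I}\alpha_i,
\qquad 0\le j\le n-1.
\]
They are polynomials in $\alpha$ and $\rho$. We set $c_j=0$ for all other
integers $j$.
\end{Definition}

In particular, $c_0=e_{n-1}(\alpha)$ and $c_{n-1}=(-1)^n\delta^{(n)}$. The part of
\cite[Conjecture 2]{MTE} left open in \cite{GO} asserts that $\sigma^{(n)}$ is
always a polynomial in the volume variables. To state our answer, let $\bar\p$ be
the center of mass, and let $\mu_1,\dots,\mu_{n-1}$ be the $n-1$ largest
eigenvalues of $\Theta=\sum_i m_i(\p_i-\bar\p)(\p_i-\bar\p)^T$. Any remaining
eigenvalues are zero.

\begin{Theorem}\label{sigma}
For every $n\ge3$,
\begin{equation}\label{sigmaH}
\sigma^{(n)}=(-1)^n\det\,(c_{2j-i})_{i,j=1}^{n-2}.
\end{equation}
For any configuration of positive masses, this equals
\begin{equation}\label{sigmamu}
(-1)^n\,2^{\binom{n-1}2}\,e_{n-1}(\alpha)^{n-2}\prod_{i<j}(\mu_i+\mu_j).
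\end{equation}
\end{Theorem}

The product in \eqref{sigmamu} is the determinant of the inertia tensor
$\omega\mapsto\Theta\omega+\omega\Theta$, $\omega\in\mathfrak{so}(n-1)$, of the
configuration regarded as a rigid body in $\R^{n-1}$. The first cases are
\begin{gather*}
\sigma^{(3)}=-c_1=-2(\alpha_3\rho_{12}+\alpha_2\rho_{13}+\alpha_1\rho_{23}),
\qquad \sigma^{(4)}=c_1c_2-c_0c_3,\\
\sigma^{(5)}=-(c_1c_2c_3-c_0c_3^2-c_1^2c_4),
\end{gather*}
and the first two agree with the computations in \cite{MTE,ET}. No further factor
can be split off, even for special values of the masses.

\begin{Theorem}\label{sigmairr}
For $n\ge3$ and any fixed positive masses, $\sigma^{(n)}$ is irreducible in
$\C[r]$, and hence in $\C[\rho]$. It is also irreducible in $\C[\alpha,r]$.
\end{Theorem}

Let $\Delta_{LB}$ be the Laplace--Beltrami operator of the contravariant metric
$B^{(n)}$, defined on the affinely independent configurations. The next result
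proves \cite[Conjecture 3]{MTE} and supplies the potential in closed form.

\begin{Theorem}\label{potential}
Let $\nu=d-n+1$ and $\Gamma=|\delta^{(n)}|^{-\nu/4}\,|\sigma^{(n)}|^{-1/4}$. Then
$\Gamma^{-1}\mathcal L\,\Gamma=\Delta_{LB}-V_{\rm eff}$, where
\begin{equation}\label{Veff}
V_{\rm eff}=\frac{\nu(\nu-2)}4\,\frac{c_{n-2}}{c_{n-1}}
+\frac38\sum_{i<j}\frac1{\mu_i+\mu_j}
+\frac14\sum_i\sum_{\substack{j<k\\ j,k\ne i}}
\frac{\mu_i}{(\mu_i+\mu_j)(\mu_i+\mu_k)}.
\end{equation}
For fixed masses, the last two terms add up to a polynomial in the volume
variables divided by $\sigma^{(n)}$.
\end{Theorem}

The factorization \eqref{GOfactor} belongs to a larger family. It was deduced in
\cite{GO} from a divisibility theorem for a matrix $W_{S,T}$ whose entries are
products of $3\times3$ minors of two arbitrary bordered matrices $C_S,C_T$.
Grinberg, \cite{G}, extended the divisibility to bordered minors of every size.
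He left the quotient undetermined, reported its irreducibility in one small
case, and raised the question of wider borders.

Our most general results answer these questions. Let $P,Q$ be $n\times n$ matrices
enlarged by borders of widths $p,q$ with zero corners, and form the matrix of
products of their bordered $k\times k$ minors. Theorem~\ref{compound} states that
its determinant is
\[
(\det P)^{\binom{n-k+q-1}{n-k}}\;(\det Q)^{\binom{n-k+p-1}{n-k}}\;Z_k,
\]
and that $Z_k$ is irreducible whenever $p+q\le k$, apart from two degenerate
cases in which it is elementary. Theorem~\ref{complex} gives a formula for $Z_k$.
The matrix $W_{S,T}$ is the case $k=2$, $p=q=1$.

\section{The Mixed Factor.}

Let $S,T$ be $n\times n$ matrices of independent variables, $n\ge3$. We regard
them as bilinear forms $S(x,y)=x^TSy$ and $T(x,y)=x^TTy$ on the hyperplane
$\Hyp=\{x_1+\dots+x_n=0\}$. With $v_{ij}=\e_i-\e_j$, the matrix $W_{S,T}$ of
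\cite{GO} has entries
\[
w_{\{i,j\},\{k,l\}}=S(v_{ij},v_{kl})\,T(v_{ij},v_{kl}),
\]
and its \emph{mixed factor} is $Z_{S,T}=\det W_{S,T}/(\det C_S\det C_T)$.

Let $\widehat S,\widehat T$ be the matrices of the two forms in the basis
$f_i=\e_i-\e_n$, $i<n$, of $\Hyp$. Subtracting the $n$-th row and column of $C_S$
from the preceding ones gives
\begin{equation}\label{CS}
\det C_S=-\det\widehat S.
\end{equation}
Let $Y_{S,T}$ be the matrix, in the basis $f_i\wedge f_j$, $i<j$, of the bilinear
form on $\Lambda^2\Hyp$ whose value at $(x\wedge y,\,z\wedge w)$ is
\[
S(x,z)T(y,w)+S(y,w)T(x,z)-S(x,w)T(y,z)-S(y,z)T(x,w).
\]
Up to normalization, this is the classical \emph{bialternate product} of
$\widehat S$ and $\widehat T$, \cite{Fuller}. We shall see that $W_{S,T}$
represents their symmetric Kronecker product. Evaluating the determinants of such
products by diagonalization is a standard technique; see \cite{Fuller,MN}. We
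also need \emph{Orlando's formula}, \cite[Chapter XV, \S7]{Gant}: if
$\sum_{j=0}^N a_jx^{N-j}=a_0\prod_{i=1}^N(x+\lambda_i)$, and $a_j=0$ for all other
$j$, then
\begin{equation}\label{Orlando}
\det\,(a_{2j-i})_{i,j=1}^{N-1}=a_0^{N-1}\prod_{i<j}(\lambda_i+\lambda_j).
\end{equation}

\begin{Theorem}\label{ZST}
Define $a_j$ by $-\det C_{S+xT}=\sum_j a_jx^{n-1-j}$. Then
\[
Z_{S,T}=\det Y_{S,T}=\det\,(a_{2j-i})_{i,j=1}^{n-2}.
\]
\end{Theorem}

\begin{Proof}
The matrix $W_{S,T}$ represents the form $S\otimes T$ on the tensors
$v_{ij}\otimes v_{ij}$. Now $v_{in}=f_i$, and for $i<j<n$,
\[
v_{ij}\otimes v_{ij}=f_i\otimes f_i+f_j\otimes f_j-(f_i\otimes f_j+f_j\otimes f_i).
\]
Thus these tensors are related by a matrix of determinant $\pm1$ to the standard
basis $f_i\otimes f_i$, $f_i\otimes f_j+f_j\otimes f_i$ of the symmetric tensors,
and we may compute $\det W_{S,T}$ in that basis.

Replace $(\widehat S,\widehat T)$ by $(g^T\widehat Sh,\,g^T\widehat Th)$, where
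$g,h\in GL(n-1,\C)$, and put $\chi=\det g\det h$. On symmetric and on alternating
tensors, $g$ has determinant $(\det g)^n$ and $(\det g)^{n-2}$, respectively.
Hence $\det W_{S,T}$ is multiplied by $\chi^n$ and $\det Y_{S,T}$ by $\chi^{n-2}$,
while $\det\widehat S$, $\det\widehat T$, and every $a_j$ are multiplied by
$\chi$. So all three expressions in the theorem are multiplied by $\chi^{n-2}$.

A dense set of complex pairs can be brought in this way to the form
$\widehat S=\diag(s_i)$, $\widehat T=\diag(t_i)$, with all $s_i,t_i\neq0$. The forms
on symmetric and alternating tensors are then diagonal, and
\begin{equation}\label{diagonal}
\det W_{S,T}=\prod_i s_it_i\prod_{i<j}(s_it_j+s_jt_i),\qquad
\det Y_{S,T}=\prod_{i<j}(s_it_j+s_jt_i).
\end{equation}
With \eqref{CS}, this proves the first equality. The second is \eqref{Orlando}
with $a_0=\prod t_i$ and $\lambda_i=s_i/t_i$.
\end{Proof}

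To specialize, we need the fact that the volume variables are, up to
normalization, the elementary symmetric functions of the $\mu_i$. This is known
from the work of Albouy and Chenciner, \cite{AC}; we include the derivation.

\begin{Proof}[Proof of Theorem \ref{sigma}]
Comparing entries shows that $B^{(n)}=W_{-R,A}$. By \eqref{CS},
$\det C_{-R}=(-1)^{n-1}\delta^{(n)}$, and $\det C_A=-e_{n-1}(\alpha)$. Hence
\[
\sigma^{(n)}=(-1)^nZ_{-R,A}.
\]
For $x,y\in\Hyp$ we have $-R(x,y)=2\,(\sum x_i\p_i)\cdot(\sum y_j\p_j)$. Therefore,
if $R_I$ is the principal submatrix indexed by a set $I$ with $j+1$ elements,
\eqref{CS} identifies $-\det C_{-R_I}$ with $2^j$ times a Gram determinant, that
is, with $2^j(j!)^2\vol(I)^2$. Since $A$ is diagonal,
\[
-\det C_{-R+xA}
=-\sum_{I\ne\emptyset}x^{n-|I|}\det C_{-R_I}\prod_{i\notin I}\alpha_i
=\sum_j c_jx^{n-1-j},
\]
and \eqref{sigmaH} follows from Theorem~\ref{ZST}.

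For positive masses, choose an $A$-orthonormal basis $h_1,\dots,h_{n-1}$ of
$\Hyp$. Let $X$ be the $d\times(n-1)$ matrix with columns $\sum_i(h_a)_i\,\p_i$,
and put $G=X^TX$. In this basis the forms $A$ and $-R$ have matrices $I$ and $2G$.
The vector $m=(m_1,\dots,m_n)^T$ is $A$-orthogonal to $\Hyp$, and
$m^TAm=\sum m_i$. Thus $\sum_ah_ah_a^T=A^{-1}-mm^T/\sum m_i$, which gives
$XX^T=\Theta$. Consequently $G$ has eigenvalues $\mu_1,\dots,\mu_{n-1}$, and
\begin{equation}\label{cmu}
\sum_jc_jx^{n-1-j}=c_0\det(xI+2G)=c_0\prod_i(x+2\mu_i).
\end{equation}
Now \eqref{Orlando} yields \eqref{sigmamu}.
\end{Proof}

\section{Irreducibility.}

Formula \eqref{diagonal} shows that the mixed factor splits on diagonal matrices.
The symmetry of this splitting forces it to be irreducible in general.

\begin{Lemma}\label{slice}
Let a connected group act linearly on a complex vector space, preserving a
nonconstant homogeneous polynomial $f$ up to scalars. Suppose that the
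restriction of $f$ to a subspace $L$ is nonzero and squarefree, and that the
stabilizer of $L$ permutes its irreducible factors transitively, up to scalars.
Then $f$ is irreducible.
\end{Lemma}

\begin{Proof}
The group permutes the finitely many irreducible factors of $f$, up to scalars.
Being connected, it fixes each of them. Such a factor is homogeneous, so it
restricts to a nonconstant divisor of $f|_L$, of the same degree, which the
stabilizer preserves up to scalars. By transitivity, this degree is $\deg f$.
\end{Proof}

\begin{Theorem}\label{ZSTirr}
For $n\ge3$, the polynomial $Z_{S,T}$ is irreducible over $\C$.
\end{Theorem}

\begin{Proof}
It is a polynomial in the entries of $\widehat S$ and $\widehat T$, which are
independent linear forms. Apply Lemma~\ref{slice} to the group
$GL(n-1,\C)\times GL(n-1,\C)$ and the subspace of diagonal pairs. The factors
$s_it_j+s_jt_i$ in \eqref{diagonal} are distinct and irreducible, and permutation
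matrices act transitively on them.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{sigmairr}]
Since $R(v_{ij},v_{ij})=-2\rho_{ij}$, the map $\rho\mapsto R|_\Hyp$ is injective,
and hence is a linear isomorphism onto the symmetric bilinear forms on $\Hyp$. So,
for fixed positive masses, $f=\sigma^{(n)}$ may be regarded as a polynomial in
the symmetric matrix $G$. By \eqref{sigmamu} and Lemma~\ref{slice}, applied to
$SO(n-1)$ and the diagonal matrices, $f$ is irreducible in $\C[\rho]$.

We pass to $\C[r]$. For $n=3$, $f$ is a quadratic form of rank $3$ in $r$, and so
is irreducible. Let $n\ge4$. No $r_{ij}$ divides $f$, since otherwise $\rho_{ij}$
would. The group of sign changes of the $r_{ij}$ permutes the irreducible factors
of $f$ in $\C[r]$, up to scalars. The product of the factors in one orbit is even
or odd in each variable, hence even, hence a divisor of $f$ in $\C[\rho]$. So
there is only one orbit.

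Take a configuration in which $\p_1=\p_2$, while $\p_2,\dots,\p_n$ are distinct
and span an affine space of dimension $n-3$. We can choose the basis $h_a$ with
$h_1$ proportional to $v_{12}$, so that $\rho_{12}$ is proportional to $G_{11}$,
and so that $G=\diag(0,0,\mu_3,\dots,\mu_{n-1})$ at this configuration, with
$\mu_3,\dots,\mu_{n-1}>0$. In this basis the matrix $Y_{-R,A}$ is diagonal there,
and its only vanishing diagonal entry is $2(G_{11}+G_{22})$. Thus $f=0$, and $df$
is a nonzero multiple of $dG_{11}+dG_{22}$. It follows that
$\partial f/\partial\rho_{ij}\ne0$ for some $\{i,j\}\ne\{1,2\}$. As $r_{ij}\ne0$,
also $\partial f/\partial r_{ij}\ne0$.

Hence exactly one irreducible factor of $f$ in $\C[r]$ vanishes at this point.
The point is fixed by $r_{12}\mapsto-r_{12}$, so that factor is even or odd in
$r_{12}$, and therefore even. Since there is only one orbit, all factors are even
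in $r_{12}$. The same holds for every $r_{ij}$, so all factors lie in $\C[\rho]$,
and $f$ is irreducible in $\C[r]$.

Finally, factors of $\sigma^{(n)}$ in $\C[\alpha,r]$ are homogeneous in $r$. If
$\sigma^{(n)}$ were reducible, what we have proved would give it a nonconstant
factor depending on $\alpha$ alone. This factor vanishes at some
$\alpha\in\C^n$ having at most one zero coordinate. A vector $x$ in the radical of
$A|_\Hyp$ satisfies $Ax=\lambda\mathbf 1$ for some $\lambda$, and $\lambda=0$
forces $x=0$. So the radical has dimension at most one, and in a suitable basis
$A|_\Hyp$ is $\diag(1,\dots,1,t)$ with $t\in\{0,1\}$. Choose $\rho$ so that
$-R|_\Hyp$ is the identity in this basis. Then \eqref{diagonal} shows that
$\sigma^{(n)}\ne0$, a contradiction.
\end{Proof}

\section{Factorization of Compound Determinants.}

In this section and the next, $n$ is any positive integer. Let $P$ be a square
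matrix of size $n+p$. We call its last $p$ rows and columns its \emph{border}, and
their intersection its \emph{corner}. For $k$-element sets $I,J\subset[n]$, let
$P_{I,J}$ be the minor that uses the rows $I$, the columns $J$, and the whole
border. If $Q$ has size $n+q$, we set
\[
W_k(P,Q)=\bigl(P_{I,J}\,Q_{I,J}\bigr)_{|I|=|J|=k},\qquad
D_k(P,Q)=\det W_k(P,Q).
\]
We call $P$ \emph{generic of width $p$} if its corner is zero and its other
entries are independent variables. For such $P,Q$, the matrix $W_k$ is zero when
$k<\max(p,q)$. Write
\[
l=n-k,\qquad \eps(l,p)=\binom{l+p-1}{l}.
\]
Thus $\eps(l,p)$ is the number of monomials of degree $l$ in $p$ variables. In
particular, $\eps(0,p)=1$, and $\eps(l,0)=0$ for $l>0$.

\begin{Theorem}\label{compound}
Let $P,Q$ be generic of widths $p,q$, in disjoint sets of variables, and let
$\max(p,q)\le k\le n$. Then
\begin{equation}\label{Dfactor}
D_k(P,Q)=(\det P)^{\eps(l,q)}\,(\det Q)^{\eps(l,p)}\,Z_k(P,Q),
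\end{equation}
where $Z_k$ is a polynomial with integer coefficients. If
\begin{equation}\label{range}
p+q\le k\qquad\text{and}\qquad \max(p,q)<k<n,
\end{equation}
then $Z_k$ is irreducible over $\C$ and involves both $P$ and $Q$. In particular,
the exponents in \eqref{Dfactor} are then exact.
\end{Theorem}

For $p,q\le1$, the divisibility \eqref{Dfactor} is due to Grinberg, \cite{G}. Two
cases with $p+q\le k$ are excluded from \eqref{range}. If $k=n$, then $Z_k=1$. If
$\{p,q\}=\{0,k\}$, say $q=k$, then $Q_{I,J}$ is, up to sign, the product of a
maximal minor of the right border of $Q$ and one of its lower border. In that
case $Z_k$ is, up to sign, the product of all these minors, and \eqref{Dfactor}
is the Sylvester--Franke formula for the determinant of the $k$-th compound
of~$P$.

We work in the polynomial ring $\Ring$ over $\C$ generated by the entries
$p_{ij},q_{ij}$ of $P,Q$. If $n>p$, then $\det P$ is prime in $\Ring$, by the usual
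argument. Indeed, it is homogeneous linear in each row and column, so a
factorization distributes the rows and columns between the two factors. Every
variable of $P$ occurs in $\det P$, so its row and its column go to the same
factor. Hence one factor receives all rows and columns. Note also that the
nonzero coefficients of $\det P$ are $\pm1$.

\begin{Proof}[Proof of \eqref{Dfactor}]
We may assume $k<n$. By symmetry, coprimality, and Gauss's lemma, it suffices to
show that $(\det P)^{\eps(l,q)}$ divides $D_k$ in $\Ring$ when $q\ge1$. Let
$\mathbb K$ be the field of fractions of $\Ring/(\det P)$. By the Smith normal form
over the discrete valuation ring $\Ring_{(\det P)}$, it is enough to find
$\eps(l,q)$ independent vectors in the kernel of $W_k$ over $\mathbb K$. Our
construction extends that of the single kernel vector in \cite{GO,G}.

The cofactors $x_1,\dots,x_{n+p}$ of the first row of $P$ form a vector in the
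kernel of $P$ over $\mathbb K$. They are nonzero in $\mathbb K$, being nonzero
polynomials of lower degree than $\det P$. Fix $I$. For $N\subset[n]$ with
$|N|=k-1$ and $j\in[n]\setminus N$, put $s(j,N)=(-1)^{|\{i\in N:\,i<j\}|}$. The
linear relation among the columns of $P$ gives
\begin{equation}\label{rel1}
\sum_{j\in[n]\setminus N}s(j,N)\,x_j\,P_{I,N\cup\{j\}}=0.
\end{equation}
Introduce new variables $z_1,\dots,z_q$ and the linear forms
$\ell_j=\sum_az_a\,q_{n+a,j}$, $j\in[n]$. In $Q_{I,J}$, replace the first border row
by the combination of the border rows with coefficients $z_a$, and expand along
it. Since the corner is zero, we obtain
\begin{equation}\label{rel2}
z_1\,Q_{I,J}=\sum_{j\in J}s(j,J\setminus\{j\})\,\ell_j\,y_{J\setminus\{j\}},
\end{equation}
where $y_N$ is a signed minor depending only on $I$ and $N$. Now put
\[
u_J=\prod_{j\in J}x_j\prod_{j\in[n]\setminus J}\ell_j
\]
for every $J\subset[n]$, so that $\ell_j\,u_{N\cup\{j\}}=x_j\,u_N$. Then
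\eqref{rel2} and \eqref{rel1} yield
\[
z_1\sum_{|J|=k}P_{I,J}\,Q_{I,J}\,u_J
=\sum_{|N|=k-1}y_N\,u_N\sum_{j\in[n]\setminus N}s(j,N)\,x_j\,P_{I,N\cup\{j\}}=0.
\]
Thus the coefficient of each monomial in $z$ in the vector $(u_J)_{|J|=k}$ lies in
the kernel of $W_k$.

These coefficient vectors span a space of the same dimension as the span of the
forms $\ell_L=\prod_{j\in L}\ell_j$, $|L|=l$. Consider the $\eps(l,q)$ such sets $L$
contained in $[l+q-1]$. Any $q$ of the $\ell_j$ are independent over $\mathbb K$.
So, at a nontrivial common zero of the $q-1$ forms $\ell_j$,
$j\in[l+q-1]\setminus L$, the product $\ell_L$ is nonzero and all the other
products under consideration vanish. These products are therefore independent.
\end{Proof}

Irreducibility will be proved by induction on $n$, through a leading coefficient.
Let $1\le k<n$. Denote by $P',Q'$ the matrices obtained by deleting the $n$-th row
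and column. Denote by $P^*$ the matrix $P$ itself, with its $n$-th row and column
counted as part of the border. The variable $q_{nn}$ occurs only in the entries of
$W_k$ with $n\in I$ and $n\in J$. It occurs there linearly, with coefficient
$P_{I,J}\,Q'_{I\setminus\{n\},J\setminus\{n\}}$. Hence
\begin{equation}\label{lead}
D_k(P,Q)=D_k(P',Q')\,D_{k-1}(P^*,Q')\;q_{nn}^{\binom{n-1}{k-1}}
+\text{lower powers of }q_{nn}.
\end{equation}

The corner of $P^*$ is not zero, but this can be repaired. Let $\Pi$ be the
principal submatrix of $P$ on the indices $\{n\}$ if $p=0$, and on $\{n,n+1\}$ if
$p\ge1$. Its determinant $\pi$ is $p_{nn}$ or $-p_{n,n+1}\,p_{n+1,n}$,
respectively. Let $\widetilde P$ be the Schur complement of $\Pi$ in $P$, with
border width $\tilde p=\max(p-1,0)$. Its corner is zero, because
$(\Pi^{-1})_{11}=0$ when $p\ge1$. Each of its other entries is the corresponding
variable of $P$ minus a function of the rows and columns that meet $\Pi$. So,
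after a change of variables in $\Ring[\pi^{-1}]$ that fixes $Q$ and those rows and
columns, $\widetilde P$ is generic of width $\tilde p$. Schur's determinant formula
gives
\begin{equation}\label{Schur}
\det P=\pi\det\widetilde P,\qquad
D_{k-1}(P^*,Q')=\pi^{\binom{n-1}{k-1}}D_{k-1}(\widetilde P,Q').
\end{equation}

\begin{Lemma}\label{balanced}
Let $P,Q$ be generic of widths $p,q$.

{\rm(a)} If $p+q\le k\le n$, then $D_k(P,Q)\ne0$.

{\rm(b)} If \eqref{range} holds, then every divisor $F$ of $D_k(P,Q)$ is
homogeneous in each of the first $n$ rows and each of the first $n$ columns of
$Q$, and these $2n$ degrees are equal. In particular, if one of them is zero, then
$F$ does not involve $Q$. The same holds for $P$.
\end{Lemma}

\begin{Proof}
(a) The cases $k=0$ and $k=n$ are clear. Otherwise assume, by symmetry, that
$p\ge q$. Then $\tilde p+q\le k-1$, so by induction on $n$ and \eqref{Schur}, the
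coefficient displayed in \eqref{lead} is nonzero.

(b) Condition \eqref{range} implies $\tilde p+q\le k-1$, whichever of $p,q$ is
larger. By (a), \eqref{lead}, and \eqref{Schur}, $D_k$ has degree
$\binom{n-1}{k-1}$ in $q_{nn}$. Permuting the first $n$ rows, or the first $n$
columns, of both matrices changes $D_k$ at most by a sign. So $D_k$ has this degree
in every $q_{ij}$ with $i,j\le n$. It is also homogeneous of this degree in row $i$
of $Q$, and in column $j$.

Hence $F$ and $D_k/F$ are homogeneous in row $i$. For each of them, the degree in
$q_{ij}$ is at most the degree in row $i$. The two inequalities add up to an
equality, so both are equalities. The same applies to column $j$, which proves
that the $2n$ degrees agree. Finally, every variable of $Q$ lies in one of these
rows or columns, and \eqref{range} is symmetric in $p,q$.
\end{Proof}

\begin{Proof}[Proof of irreducibility]
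Assume \eqref{range}. The polynomial $Z_k$ is nonzero, and its degree in the first
row of $P$ is $\binom{n-1}{l}-\binom{l+q-1}{l}$, which is positive because $q<k$
and $l\ge1$. So $Z_k$ involves $P$, and likewise $Q$. We may assume $p\ge q$. If
$k=q+1$, then $(k,p,q)$ is $(1,0,0)$ or $(2,1,1)$, and we treat these cases first.

In the first case, $Z_1=\det(p_{ij}q_{ij})$. By Lemma~\ref{balanced}, exactly one
prime factor involves $P$, and exactly one involves $Q$. If they were different,
the coefficients of $Z_1$ as a polynomial in $P$ would all be proportional. But
they are $n!\ge2$ distinct signed monomials in $Q$.

In the second case, invert the border entries. Rescaling rows and columns turns
$P,Q$ into $C_S,C_T$, with $S,T$ matrices of independent variables, and turns $Z_2$
into a unit times $Z_{S,T}$. By Theorem~\ref{ZSTirr}, $Z_2$ is an irreducible
polynomial times a monomial in the border entries. By Lemma~\ref{balanced}, no
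single variable divides $Z_2$, so the monomial is constant.

Now let $k\ge q+2$, and use induction on $n$. The parameters
$(n-1,k-1,\tilde p,q)$ satisfy \eqref{range}, and have the same value of $l$. We
claim that no variable occurring in $\pi$ divides $D^*=D_{k-1}(P^*,Q')$. To see
this, specialize as follows.
\begin{itemize}
\item If $p=0$, put $p_{nn}=0$.
\item If $p=1$, put $p_{nn}=1$, and set the rest of row and column $n$ to zero.
\item If $p\ge2$, put $p_{n,n+2}=p_{n+2,n}=1$, and set the rest of rows and columns
$n$ and $n+2$ to zero.
\end{itemize}
In each case all variables occurring in $\pi$ become zero. Up to a common sign, the
bordered minors of $P^*$ become those of a generic matrix of width $1$, $1$, or
$p-1$, respectively. This width plus $q$ is at most $k-1$, so $D^*$ stays nonzero,
by Lemma~\ref{balanced}(a). This proves the claim.

The induction hypothesis and \eqref{Schur} give the prime factorization of $D^*$ in
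$\Ring[\pi^{-1}]$. In view of the claim, we have in $\Ring$
\[
D^*=(\det P)^{\eps(l,q)}\,(\det Q')^{\eps(l,\tilde p)}\,Z^*,
\]
where $Z^*$ is prime and involves both $P$ and $Q$. Let $\lc$ denote the leading
coefficient with respect to $q_{nn}$. It is multiplicative, and
$\lc(\det Q)=\det Q'$. So \eqref{Dfactor} and \eqref{lead} give
\[
\lc(Z_k)=Z^*E,\qquad
E=(\det P')^{\eps(l-1,q)}\,(\det Q')^{e}\,Z_k(P',Q'),
\]
where $e=\eps(l-1,p)+\eps(l,\tilde p)-\eps(l,p)\ge0$.

Write $Z_k=F_1F_2$, with $F_1$ prime and $Z^*\mid\lc(F_1)$. Then $\lc(F_2)$ divides
$E$, which does not involve the $n$-th row of $P$. Since $F_2$ is homogeneous in
that row, its degree there is zero. By Lemma~\ref{balanced}, $F_2$ does not involve
$P$ at all. It remains to show that $F_2$ is constant.

If $p\ge1$, then $e=0$ by Pascal's rule. Moreover, $Z_k(P',Q')$ equals $1$ if $l=1$,
and otherwise, by induction, it is a prime involving $P$. So every prime factor of
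$E$ involves $P$, and $\lc(F_2)$ is constant. Thus $F_2$ has degree zero in the first
row of $Q$, and is constant by Lemma~\ref{balanced}.

If $p=0$, then $q=0$, and $Z_k$ is symmetric in $P$ and $Q$. Were $F_2$ nonconstant,
$Z_k$ would have a prime factor involving only $Q$, and hence also one involving
only $P$. The latter does not divide $F_2$. Nor is it $F_1$, which involves $Q$
because $Z^*$ does. This contradiction completes the proof.
\end{Proof}

\Remark
In \cite[Theorem 2.1]{G} only one of the corners is zero. To cover this case, let
$P$ be a matrix of size $n+s$, $s\ge1$, all of whose entries are independent
variables, and let $Q$ be generic of width $q<k<n$. The Schur complement of the
corner $\Pi$ of $P$ reduces us to $p=0$, up to a power of the prime $\det\Pi$. This
prime does not divide $D_k$: setting $\Pi=\diag(0,1,\dots,1)$, and the other
entries of the last $s-1$ rows and columns to zero, gives the case $p=1$ of
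Lemma~\ref{balanced}(a). Hence $D_k(P,Q)/(\det P)^{\eps(l,q)}$ is again an
irreducible polynomial.

\section{A Koszul Complex Formula.}

We now extend the formula $Z_{S,T}=\det Y_{S,T}$ to all the factors $Z_k$. The
single matrix must be replaced by a complex, as in Cayley's formula for the
resultant.

Recall the definition, \cite[Appendix A]{GKZ}. In a finite exact complex of vector
spaces with bases, one can select a nonsingular square submatrix of each
differential so that every basis vector indexes either a row of the incoming
submatrix or a column of the outgoing one, but not both. The \emph{determinant of
the complex} is the product of the determinants of these submatrices, with
alternating exponents $\pm1$. Up to sign, it does not depend on the selection. A
change of basis in one term multiplies it by the determinant of that change or by
its inverse. A complex that is not exact is assigned the determinant zero.

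Let $p+q\le k<n$. Fix the borders of $P$ and $Q$, with zero corners and with
entries in a field $\F$ of characteristic zero, and assume that all maximal minors
of the four rectangular border blocks are nonzero. This includes the generic
borders, with $\F$ a field of rational functions, as well as the borders of $C_S$
and $C_T$. The upper left $n\times n$ blocks remain matrices of variables, and we
tacitly extend scalars to rational functions in these variables.

Let $U$ and $U'$ be the quotients of $\F^n$ by the spans of the lower border rows
and of the right border columns of $P$, respectively. Let $\xi_i\in U$ and
$\xi_i'\in U'$ be the images of $\e_i$. Define $V,V',\eta_i,\eta_i'$ in the same way
from $Q$. By our assumption, any $n-q$ of the $\eta_i$ form a basis of $V$, and
similarly for the other three spaces. We identify $U'^*$ and $V'^*$ with subspaces
of $\F^n$. Multiplying row vectors by the upper left blocks of $P$ and $Q$ induces
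invertible maps
\[
\mathsf S\colon U'^*\to U,\qquad \mathsf T\colon V'^*\to V.
\]
As in \eqref{CS}, $\det\mathsf S$ and $\det\mathsf T$ equal $\det P$ and $\det Q$ up
to factors in $\F^\times$.

Define graded modules over $\Sym U$ and $\Sym V'$, generated in degree zero, by
\begin{align*}
M&=(\Sym U\otimes\Lambda^lV)\big/
\bigl\langle\,\xi_i\otimes(\eta_i\wedge\Lambda^{l-1}V):i\in[n]\,\bigr\rangle,\\
M'&=(\Lambda^lU'\otimes\Sym V')\big/
\bigl\langle\,(\xi_i'\wedge\Lambda^{l-1}U')\otimes\eta_i':i\in[n]\,\bigr\rangle.
\end{align*}
They depend only on the borders. For $0\le j\le l$, put
\[
K_j=\Lambda^{l-j}U'^*\otimes M_j,\qquad K_j'=M_j'\otimes\Lambda^{l-j}V^*.
\]
Let $\partial\colon K_j\to K_{j+1}$ be the Koszul differential
\[
\partial(y_1\wedge\dots\wedge y_s\otimes f)=\sum_{i=1}^s(-1)^{i-1}\,
y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_s\otimes\mathsf S(y_i)f,
\]
and define $\partial'\colon K'_j\to K'_{j+1}$ likewise from the transpose
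$\mathsf T^*\colon V^*\to V'$. The spaces $K_0=\Lambda^lU'^*\otimes\Lambda^lV$ and
$K_0'=\Lambda^lU'\otimes\Lambda^lV^*$ are dual to each other. We can therefore
splice the two complexes, obtaining
\begin{equation}\label{spliced}
\mathcal K:\quad 0\to K_l'^*\to\dots\to K_1'^*
\xrightarrow{\ \partial\,\partial'^*\ }K_1\to\dots\to K_l\to0.
\end{equation}
The maps on the left are linear in $\mathsf T$, those on the right are linear in
$\mathsf S$, and the middle map is bilinear. We use bases defined over $\F$, and
give the middle map the exponent $+1$.

\begin{Theorem}\label{complex}
If $p+q\le k<n$, then $Z_k(P,Q)=c\,\det\mathcal K$, where $c\in\F^\times$ depends
only on the borders and on the chosen bases.
\end{Theorem}

The proof rests on the following exactness statement. The linear independence in
its last sentence is known from the theory of tensor decompositions, \cite{DD}. We
write $\xi_L,\eta_L,\e_L$ for the exterior products indexed by a set $L$, in
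increasing order.

\begin{Lemma}\label{Koszul}
For $0\le j\le l$, the Koszul complex
\begin{equation}\label{Kj}
0\to\Lambda^jU\otimes M_0\to\Lambda^{j-1}U\otimes M_1\to\dots\to M_j\to0
\end{equation}
has homology only at its first term, of dimension
$\kappa_j=\binom nj\binom{n-q-j}{l-j}$. For $j=l$, the tensors
$\xi_L\otimes\eta_L$, $|L|=l$, form a basis of this homology.
\end{Lemma}

\begin{Proof}
Put $v=\dim V=n-q$, and consider the $\mathbb N^n$-graded module
\[
\Omega=\Omega(V;\eta_1,\dots,\eta_n)
=(\F[x_1,\dots,x_n]\otimes\Lambda^lV)\big/
\bigl\langle\,x_i\otimes(\eta_i\wedge\Lambda^{l-1}V):i\in[n]\,\bigr\rangle.
\]
Its component of multidegree $b$ is
$\Lambda^l\bigl(V/\langle\eta_i:b_i>0\rangle\bigr)$. We have
$M=\Omega/(\theta_1,\dots,\theta_p)\Omega$, where $\theta_a=\sum_ip_{n+a,i}\,x_i$.

We claim that $\Omega$ has a finite filtration in which each quotient is, up to a
shift, a polynomial ring in $v-l$ of the variables, the other variables acting as
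zero. This holds for any $n\ge v\ge l$ and any vectors $\eta_i$ of which every $v$
form a basis. If $v=l$, then $\Omega=\F$. If $n=v$, then
\begin{equation}\label{split}
\Omega=\bigoplus_{|L|=l}\bigl(\F[x]/(x_i:i\in L)\bigr)\,\eta_L.
\end{equation}
If $n>v>l$, the description of the components shows that
\[
\Omega/x_n\Omega\cong\Omega(V;\eta_1,\dots,\eta_{n-1}),\qquad
x_n\Omega\cong\Omega(V/\langle\eta_n\rangle;\eta_1,\dots,\eta_{n-1})[x_n],
\]
the latter up to a shift, and the claim follows by induction on $n$.

Now $p\le k-q=v-l$. So the forms $\theta_a$ remain linearly independent in each of
these polynomial rings, and form a regular sequence on it. By the long exact
sequence in homology, the Koszul complex of $\theta_1,\dots,\theta_p$ on $\Omega$ is
a resolution of $M$. Completing the $\theta_a$ to a basis of the linear forms, we
conclude that the natural map of Koszul complexes
\[
\Lambda\F^n\otimes\Omega\longrightarrow\Lambda U\otimes M
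\]
induces an isomorphism in homology.

We compute the homology on the left in a multidegree $b$ of total degree
$j\le l$. Let $J$ be the support of $b$, and choose $J'\supset J$ with $|J'|=v$. This
component of the complex is unchanged if we discard the indices outside $J'$, so
we may use \eqref{split}. The Koszul homology of $\F[x]/(x_i:i\in L)$ is the
exterior algebra on the $\e_i$, $i\in L$. Hence there is no homology unless $b$ is
the indicator vector of $J$. In that case the homology has the basis
$\e_J\otimes\eta_L$, where $J\subset L\subset J'$ and $|L|=l$. These
$\binom{v-j}{l-j}$ elements lie in the first term of the complex, and summing over
$J$ proves the lemma.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{complex}]
Put $E=\Lambda^lU\otimes\Lambda^lV$, $E'=\Lambda^lU'\otimes\Lambda^lV'$, and
$\Phi=\Lambda^l\mathsf S\otimes\Lambda^l\mathsf T\colon E'^*\to E$. Let $N\subset E$
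be the span of the $\xi_L\otimes\eta_L$, and $N'\subset E'$ that of the
$\xi'_L\otimes\eta'_L$. Let $\overline\Phi\colon N'^\perp\to E/N$ be the map induced
by $\Phi$. We write $\sim$ for equality up to a factor in $\F^\times$ and integer
powers of $\det P$ and $\det Q$.

The isomorphisms $\Lambda^{l-j}\mathsf S\otimes1$ identify $(K,\partial)$ with the
complex \eqref{Kj} of total degree $l$, which is defined over $\F$. The same holds
for $(K',\partial')$, using $\mathsf T^*$. By Lemma~\ref{Koszul} and its analogue
for $M'$, the complex $\mathcal K$ is thereby identified with the result of joining
two exact sequences over $\F$, one ending in $N'^\perp$ and the other beginning with
$E/N$, by means of $\overline\Phi$. Hence $\det\mathcal K\sim\det\overline\Phi$.

Next, for $i,j\le n$, the equation $P^{-1}P=I$ gives
$(P^{-1})_{ji}=\langle\mathsf S^{-1}\xi_j,\xi_i'\rangle$, and similarly for $Q$. Apply
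Jacobi's theorem on complementary minors to $P$ and to $Q$. The two signs cancel,
and we find
\begin{equation}\label{Jacobi}
P_{I,J}\,Q_{I,J}=\det P\,\det Q\;
\bigl\langle\Phi^{-1}(\xi_{J^c}\otimes\eta_{J^c}),\
\xi'_{I^c}\otimes\eta'_{I^c}\bigr\rangle,
\end{equation}
with complements taken in $[n]$. So $W_k^T/(\det P\det Q)$ is the block
$N\to N'^*$ of $\Phi^{-1}$, which is complementary to the block $\overline\Phi$ of
$\Phi$. A second use of Jacobi's theorem gives $D_k\sim\det\overline\Phi$. Therefore
\[
Z_k=c\,(\det P)^u\,(\det Q)^w\,\det\mathcal K
\]
for some $c\in\F^\times$ and integers $u,w$. If $Z_k=0$, we are done. Otherwise we
show that $u=0$ by comparing degrees in $\mathsf S$; by symmetry, $w=0$ as well.

Since $P_{I,J}$ has degree $k-p$, formula \eqref{Dfactor} shows that $Z_k$ has degree
\begin{equation}\label{degree}
(k-p)\binom nl-(n-p)\,\eps(l,q).
\end{equation}
By exactness, the map into $K_j$ has rank $\sum_{i\ge j}(-1)^{i-j}\dim K_i$. So
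$\det\mathcal K$ has degree $\sum_i(-1)^{i-1}\,i\,\dim K_i$. Let
$h(t)=\sum_i(-t)^i\dim M_i$ and $\kappa(t)=(1+t)^{n-p}h(t)$. Taking Euler
characteristics in \eqref{Kj}, we see that the coefficient $[t^j]\,\kappa(t)$ is
$\kappa_j$ for $j\le l$. The degree of $\det\mathcal K$ is thus
\begin{align*}
-[t^l]\,(1+t)^{n-p}\,t\,h'(t)
&=[t^l]\Bigl((n-p)\,\frac{t\,\kappa(t)}{1+t}-t\,\kappa'(t)\Bigr)\\
&=(k-p)\,\kappa_l-(n-p)\sum_{j=0}^l(-1)^{l-j}\kappa_j.
\end{align*}
Here $\kappa_l=\binom nl$, and by Vandermonde's identity
\[
\sum_{j=0}^l(-1)^{l-j}\kappa_j
=\sum_{j=0}^l\binom nj\binom{l+q-n-1}{l-j}=\binom{l+q-1}{l}.
\]
This agrees with \eqref{degree}.
\end{Proof}

For example, take $P=C_S$ and $Q=C_T$, so that $c$ is a rational number. If $k=2$,
Lemma~\ref{Koszul} gives $\dim M_1=1$ and $M_j=0$ for $2\le j\le l$, and likewise
for $M'$. The complex then collapses to one bilinear matrix of size
$\binom{n-1}2$, as in Theorem~\ref{ZST}. It also collapses when $k=n-1$. In that
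case $Z_{n-1}$ is, up to a constant, the determinant of the bilinear form
$\tr(X_1^T\,S\,X_2\,T^T)$ on the space of $n\times n$ matrices whose diagonal
entries, row sums, and column sums all vanish.

\Remark
The hypothesis $p+q\le k$ cannot be weakened uniformly in $n$. Identity
\eqref{Jacobi} does not use it, and shows that $W_k$ has rank at most
$\binom{n-p}{k-p}\binom{n-q}{k-q}$. For fixed $k<p+q$, this is
$O(n^{k-1})$, and so is less than $\binom nk$ for large $n$. Hence $D_k$ then
vanishes identically for all but finitely many $n$.

\section{The Effective Potential.}

We return to the $n$ body problem, and to the matrices $X$ and $G=X^TX$ from the
proof of Theorem~\ref{sigma}. We need two standard facts from the theory of Wishart
matrices, \cite[Chapters 2 and 3]{Muir}. Up to constant factors, the map
$X\mapsto G$ pushes Lebesgue measure forward to $(\det G)^{(d-n)/2}\,dG$, and
passage to the eigenvalues pushes $dG$ forward to $\prod_{i<j}|\mu_i-\mu_j|\,d\mu$.
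Recall also that a real second order operator with leading coefficients $g^{ab}$,
which annihilates constants and is formally symmetric for a density $w$, must be
$\sum w^{-1}\partial_a\,w\,g^{ab}\partial_b$.

\begin{Proof}[Proof of Theorem \ref{potential}]
Since the $h_a$ are $A$-orthonormal, $\mathcal L$ is the restriction of
$\frac12\nabla_X^2$ to functions of $G$. As $G$ and $\rho$ are linearly related,
$\mathcal L$ is formally symmetric for $|\delta^{(n)}|^{(d-n)/2}\,d\rho$. Hence
$\Gamma^{-1}\mathcal L\,\Gamma$ is formally symmetric for
\[
\Gamma^2\,|\delta^{(n)}|^{(d-n)/2}\,d\rho=|\delta^{(n)}\sigma^{(n)}|^{-1/2}\,d\rho,
\]
which by \eqref{GOfactor} is a constant multiple of the Riemannian volume. Its
leading coefficients are still $B^{(n)}$. So it equals $\Delta_{LB}-V_{\rm eff}$,
with $V_{\rm eff}=-\mathcal L(\Gamma)/\Gamma$.

By continuity, we may compute where the $\mu_i$ are distinct. By orthogonal
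invariance, $\mathcal L$ preserves functions of the $\mu_i$. The singular value
decomposition of $X$ gives $\frac12\nabla\mu_i\cdot\nabla\mu_j=2\mu_i\delta_{ij}$.
Using the density $\prod_i\mu_i^{(d-n)/2}\prod_{i<j}|\mu_i-\mu_j|$, we find that on
such functions
\[
\mathcal L=\sum_i\Bigl[\,2\mu_i\,\partial_i^2
+\Bigl(\nu+1+\sum_{j\ne i}\frac{2\mu_i}{\mu_i-\mu_j}\Bigr)\partial_i\Bigr],
\qquad \partial_i=\frac{\partial}{\partial\mu_i}.
\]
By \eqref{sigmamu} and \eqref{cmu},
\[
\varphi_i:=\partial_i\log\Gamma=-\frac14\Bigl(\frac\nu{\mu_i}+g_i\Bigr),
\qquad g_i=\sum_{j\ne i}\frac1{\mu_i+\mu_j}.
\]
Let $\Sigma_1=\sum_i1/\mu_i$, and let $\Sigma_2,\Sigma_3$ be the two sums in
\eqref{Veff}, without their numerical coefficients. Direct expansion gives
\[
\sum_ig_i=2\Sigma_2,\qquad \sum_i\mu_ig_i^2=\Sigma_2+2\Sigma_3,\qquad
\sum_{i<j}\frac{\mu_ig_i-\mu_jg_j}{\mu_i-\mu_j}=\Sigma_2+\Sigma_3.
\]
Thus $\mathcal L(\Gamma)/\Gamma$ is the sum of the four expressions
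\begin{align*}
\sum_i2\mu_i\,\partial_i\varphi_i&=\tfrac12\,(\nu\Sigma_1+\Sigma_2),\\
\sum_i2\mu_i\,\varphi_i^2&=\tfrac18\,\bigl(\nu^2\Sigma_1+(4\nu+1)\Sigma_2+2\Sigma_3\bigr),\\
(\nu+1)\sum_i\varphi_i&=-\tfrac14\,(\nu+1)(\nu\Sigma_1+2\Sigma_2),\\
2\sum_{i<j}\frac{\mu_i\varphi_i-\mu_j\varphi_j}{\mu_i-\mu_j}
&=-\tfrac12\,(\Sigma_2+\Sigma_3).
\end{align*}
Adding them, we obtain
$V_{\rm eff}=\frac18\nu(\nu-2)\Sigma_1+\frac38\Sigma_2+\frac14\Sigma_3$. By
\eqref{cmu}, $\Sigma_1=2c_{n-2}/c_{n-1}$, which proves \eqref{Veff}. Finally,
multiplying $\Sigma_2$ or $\Sigma_3$ by $\prod_{i<j}(\mu_i+\mu_j)$ gives a symmetric
polynomial in the $\mu_i$. By \eqref{cmu}, this is a polynomial in the $c_j/c_0$.
\end{Proof}

For four unit masses, let $\mathcal E$ and $\mathcal A$ be the sums of the squared
edge lengths and of the squared face areas of the tetrahedron, and let
$\mathcal V$ be its squared volume. Then \eqref{Veff} becomes
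\[
V_{\rm eff}=\frac{(d-3)(d-5)\,\mathcal A}{72\,\mathcal V}
+\frac{3\,\mathcal E^2+112\,\mathcal A}{32\,(\mathcal E\mathcal A-36\,\mathcal V)},
\]
which is the expression computed in \cite{MTE}.

\section{Future Directions.}

Two algebraic questions are not settled here. First, for each triple with
$k<p+q$, there are finitely many $n$ for which $D_k$ may be nonzero. The
divisibility \eqref{Dfactor} holds for them, but we have determined neither these
values of $n$ nor the factors of $Z_k$. By \eqref{Jacobi}, nonvanishing requires the
linear independence of the tensors $\xi_L\otimes\eta_L$, a condition studied in
\cite{DD}. Second, the complex \eqref{spliced} for $C_S,C_T$ reduces to a single
bilinear matrix when $k=2$ or $k=n-1$. We do not know whether the intermediate
factors $Z_k$ have determinantal representations of this kind.

On the physical side, we have assumed $d\ge n-1$. In lower dimensions the distances
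are constrained, and one would like counterparts of Theorems~\ref{sigma}
and~\ref{potential} on the corresponding boundary strata of the Euclidean distance
cone.

\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner, \emph{Le probl\`eme des $n$ corps et les
distances mutuelles}, Invent. Math. \textbf{131} (1998), 151--184.

\bibitem{DD} I. Domanov and L. De Lathauwer, \emph{On the uniqueness of the
canonical polyadic decomposition of third-order tensors. Part I: Basic results and
uniqueness of one factor matrix}, SIAM J. Matrix Anal. Appl. \textbf{34} (2013),
855--875; arXiv:1301.4602.

\bibitem{ET} A. M. Escobar-Ruiz and A. V. Turbiner, \emph{Classical $n$-body system
in volume variables. II. Four-body case}, arXiv:2209.01165.

\bibitem{Fuller} A. T. Fuller, \emph{Conditions for a matrix to have only
characteristic roots with negative real parts}, J. Math. Anal. Appl. \textbf{23}
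(1968), 71--98.

\bibitem{Gant} F. R. Gantmacher, \emph{The Theory of Matrices}, vol.~2, Chelsea,
New York, 1959.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser,
Boston, 1994.

\bibitem{G} D. Grinberg, \emph{A double Sylvester determinant}, Ars Math. Contemp.
\textbf{20} (2021), 261--274; arXiv:1901.11109.

\bibitem{GO} D. Grinberg and P. J. Olver, \emph{The $n$ body matrix and its
determinant}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 67--86;
arXiv:1802.02900.

\bibitem{MN} J. R. Magnus and H. Neudecker, \emph{The elimination matrix: some
lemmas and applications}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980),
422--449.

\bibitem{MTE} W. Miller, Jr., A. V. Turbiner, and M. A. Escobar-Ruiz, \emph{The
quantum $n$-body problem in dimension $d\ge n-1$: ground state}, J. Phys. A
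\textbf{51} (2018), 205201; arXiv:1709.01108.

\bibitem{Muir} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory},
Wiley, New York, 1982.

\end{thebibliography}

\end{document}
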